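\documentclass[11pt]{article}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\into}{\int_\Omega}
\newcommand{\Tmax}{T_{\max}}
\newcommand{\E}{\mathscr E}
\newcommand{\D}{\mathscr D}
\newcommand{\G}{\mathscr G}
\newcommand{\A}{\mathcal A}

\title{A short proof of the $4\pi$ mass threshold for the two-dimensional Keller-Segel-Navier-Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Du, Wang and Zhang recently proved that the fully parabolic Keller-Segel-Navier-Stokes system in a smooth bounded planar domain has a unique global bounded classical solution whenever the cell mass is below $4\pi$. We give a shorter proof of their theorem, under the same hypotheses and with the same conclusions.

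The only sharp inequality we quote is the planar Gagliardo-Nirenberg inequality of Del Pino and Dolbeault. After localization by reflection, it shows that the dissipation of the free energy controls the density in $L^2$. We observe that this estimate already implies coercivity of the free energy, so the sharp Trudinger-Moser inequality is not needed. One differential inequality then bounds the density in $L^2$ for all times. The argument uses no isoperimetric estimates, no rearrangements and no intermediate $L\log L$ stage.

\medskip
\noindent\textbf{2020 Mathematics Subject Classification.} 92C17, 35Q35, 35Q92, 35A09.

\noindent\textbf{Keywords.} Keller-Segel-Navier-Stokes system, critical mass, boundedness, Gagliardo-Nirenberg inequality.
\end{abstract}

\section{Introduction}

In the Keller-Segel model \cite{KS}, cells diffuse and move up the gradient of a chemical that they secrete. In two dimensions the total mass decides whether diffusion is guaranteed to prevent collapse. This paper concerns the value of the critical mass when cells and chemical are carried by a viscous incompressible fluid.

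Throughout, $\Omega\subset\R^2$ is a bounded domain with smooth boundary and outer normal $\nu$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $\|f\|_{H^1}^2=\|\nabla f\|_2^2+\|f\|_2^2$.

\subsection{Critical mass without fluid}

Under Neumann conditions, the system $n_t=\Delta n-\nabla\cdot(n\nabla c)$, $c_t=\Delta c-c+n$ satisfies $\frac{d}{dt}\E=-\D$. Here the free energy and its dissipation are
\begin{align}
\E(n,c)&:=\into n\ln n-\into nc+\frac12\|c\|_{H^1}^2,\label{E}\\
\D(n,c)&:=\into n|\nabla(\ln n-c)|^2+\into|\Delta c-c+n|^2.\label{D}
\end{align}
Nagai, Senba and Yoshida \cite{NSY} combined this identity with the sharp Trudinger-Moser inequality of Chang and Yang \cite{CY} to prove boundedness when $m:=\into n_0<4\pi$. Horstmann and Wang \cite{HW} found unbounded solutions in simply connected domains for every $m>4\pi$ outside $4\pi\mathbb N$.

\subsection{Critical mass in the presence of a fluid}

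When the chemical is transported by a flow, $\E$ need not decrease. For the buoyancy-driven problem \eqref{KSNS} below, Winkler \cite{W20} constructed global generalized solutions for $m<2\pi$ and asked whether the fluid can lower the threshold $4\pi$. Bonilla and Guti\'errez-Santacreu \cite{BG} conjectured from simulations that it cannot. For an elliptic signal equation in the whole plane, Wang, Wei and Zhang \cite{WWZ} obtained global existence up to the corresponding threshold $8\pi$.

Winkler's question was settled by Du, Wang and Zhang \cite{DWZ}. Theirs is, to our knowledge, the only earlier proof, and it is the starting point of this paper.

\subsection{Main result}

We study
\begin{equation}\label{KSNS}
\left\{\begin{aligned}
&n_t+u\cdot\nabla n=\Delta n-\nabla\cdot(n\nabla c)&&\text{in }\Omega\times(0,\infty),\\
&c_t+u\cdot\nabla c=\Delta c-c+n&&\text{in }\Omega\times(0,\infty),\\
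&u_t+(u\cdot\nabla)u=\Delta u-\nabla P+n\nabla\phi,\quad\nabla\cdot u=0&&\text{in }\Omega\times(0,\infty),\\
&\partial_\nu n=\partial_\nu c=0,\quad u=0&&\text{on }\partial\Omega\times(0,\infty),\\
&(n,c,u)(\cdot,0)=(n_0,c_0,u_0)&&\text{in }\Omega.
\end{aligned}\right.
\end{equation}
Let $\mathcal P$ be the Helmholtz projection onto $L^2_\sigma(\Omega)$, and let $\A=-\mathcal P\Delta$ be the Stokes operator with domain $H^2\cap H^1_0\cap L^2_\sigma$. The data satisfy
\begin{equation}\label{data}
\phi\in W^{2,\infty}(\Omega),\quad 0\le n_0\in C^0(\overline\Omega),\quad n_0\not\equiv0,\quad 0\le c_0\in W^{1,\infty}(\Omega),\quad u_0\in D(\A).
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{DWZ}}]\label{main}
Assume \eqref{data} and $m:=\into n_0<4\pi$. Then there is exactly one triple $(n,c,u)$ which satisfies
\begin{equation}\label{class}
\left\{\begin{aligned}
n&\in C^0(\overline\Omega\times[0,T))\cap C^{2,1}(\overline\Omega\times(0,T)),\\
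c&\in\textstyle\bigcap_{q>2}C^0([0,T);W^{1,q}(\Omega))\cap C^{2,1}(\overline\Omega\times(0,T)),\\
u&\in\textstyle\bigcap_{\frac12<\alpha<1}C^0([0,T);D(\A^\alpha))\cap C^{2,1}(\overline\Omega\times(0,T);\R^2)
\end{aligned}\right.
\end{equation}
with $T=\infty$ and solves \eqref{KSNS} classically for some $P\in C^{1,0}(\Omega\times(0,\infty))$. For each $q>2$,
\begin{equation}\label{bound}
\sup_{t>0}\big(\|n(t)\|_\infty+\|c(t)\|_{W^{1,q}}+\|u(t)\|_\infty\big)<\infty.
\end{equation}
\end{theorem}

\begin{remark}
The constant $4\pi$ cannot be increased. For constant $\phi$ and $u_0=0$ the fluid stays at rest, and the examples of \cite{HW} apply.
\end{remark}

\subsection{Strategy of the proof and organization}

We keep two ideas from \cite{DWZ}. The first is the estimate
\begin{equation}\label{idea}
\|n\|_2^2+\|c\|_{H^2}^2\le C\big(1+\D(n,c)\big)\qquad\text{for masses below }4\pi,
\end{equation}
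obtained by applying a sharp Gagliardo-Nirenberg inequality to a modified fourth root of $n$. That use of the inequality goes back to \cite{BCC}. The second is to add the kinetic energy to the logarithm of the free energy, and to bound the free energy by $C(1+\D)^{2/3}$. No lemma of \cite{DWZ} is assumed, apart from the standard local theory. The simplifications are as follows.

\begin{enumerate}
\item \emph{The sharp Trudinger-Moser inequality is not an input.} In \cite{DWZ}, as in \cite{NSY,W20}, it supplies the lower bound for $\E$. We deduce that bound from \eqref{idea}. Minimizers of the reduced free energy on balls of $H^1$ are steady states of subcritical mass, so \eqref{idea} bounds them independently of the radius (Lemma \ref{coercive}).

\item \emph{No isoperimetry or rearrangement is needed.} In \cite{DWZ} the sharp inequality is carried over to $\Omega$ through the small-volume asymptotics of the isoperimetric profile, the coarea formula and symmetrization. We use a reflection and a partition of unity (Lemma \ref{GN}).

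\item \emph{The density is cut at the height $1+\D$.} All error terms then have the right size, and \eqref{idea} follows from one test function (Lemma \ref{static}). The shift $\eta\into n^2$ of \cite{DWZ} requires further rounds of absorption.

\item \emph{The quasi-energy contains $\|n\|_2$.} By \eqref{idea}, a small multiple of $\ln(1+\|n\|_2^2)$ can be added to $\E$ at the cost of part of the dissipation. One differential inequality then gives the $L^2$ bound (Lemma \ref{L2}). This removes the $L\log L$ stage, the space-time estimates, the evolution of $\into|\nabla c|^4$ with its boundary integral, and the refined interpolation inequality of \cite{WW}.
\end{enumerate}

The first two steps have precedents in geometric analysis. Deriving Trudinger-Moser inequalities from compactness of solutions to the Euler-Lagrange equation is an idea of W.~Ding, developed in \cite{JW,BM} by blow-up analysis. Here \eqref{idea} replaces that analysis. Localizing best constants by partitions of unity is classical for Sobolev inequalities \cite{Aubin,Cherrier}; see \cite{Brou} for Gagliardo-Nirenberg inequalities on closed manifolds. We also mention that Hosono \cite{Hos} controls a localized free energy by its dissipation for radial fluid-free solutions.

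Section \ref{sec2} contains the local theory, the interpolation inequality and the standard estimates we quote. Section \ref{sec3} proves Theorem \ref{main}. Constants denoted by $C$ may change from line to line and never depend on time.

\section{Preliminaries}\label{sec2}

\subsection{Local solutions and continuation}

The following standard statement holds for every mass. It comes from a contraction argument in $C^0(\overline\Omega)\times W^{1,q}(\Omega)\times D(\A^\alpha)$ and parabolic regularity. See \cite[Lemma 2.1]{W12} for the method and \cite{WW} for the Keller-Segel-Navier-Stokes system.

\begin{lem}\label{local}
Assume \eqref{data}. There are $\Tmax\in(0,\infty]$ and a unique triple $(n,c,u)$ in the class \eqref{class}, with $T=\Tmax$, that solves \eqref{KSNS} classically on $(0,\Tmax)$ for some $P\in C^{1,0}(\Omega\times(0,\Tmax))$. If $\Tmax<\infty$, then for $q>2$ and $\alpha\in(\frac12,1)$,
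\[
\limsup_{t\nearrow\Tmax}\big(\|n(t)\|_\infty+\|c(t)\|_{W^{1,q}}+\|\A^\alpha u(t)\|_2\big)=\infty.
\]
\end{lem}

The strong maximum principle gives $n>0$ and $c\ge0$ in $\overline\Omega\times(0,\Tmax)$. Integrating the first two equations over $\Omega$ gives
\begin{equation}\label{mass}
\into n(t)=m,\qquad \into c(t)\le\max\Big\{m,\into c_0\Big\}.
\end{equation}

\subsection{An interpolation inequality obtained by reflection}

The sharp inequality of Del Pino and Dolbeault \cite[Theorem 1]{DPD}, in the form given in \cite{CF}, reads
\begin{equation}\label{DPD}
\pi\int_{\R^2}g^6\le\int_{\R^2}g^4\cdot\int_{\R^2}|\nabla g|^2\qquad\text{for all }g\in H^1(\R^2).
\end{equation}

\begin{lem}\label{GN}
For every $\lambda>1$ there is $C>0$ such that all $f\in H^1(\Omega)$ satisfy
\[
\into f^6\le\into f^4\cdot\Big(\frac{2\lambda}{\pi}\into|\nabla f|^2+C\into f^2\Big).
\]
\end{lem}

\begin{proof}
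We first show that each point of $\overline\Omega$ has an open neighborhood $U\subset\R^2$ such that
\begin{equation}\label{loc}
\into g^6\le\frac{2\sqrt\lambda}{\pi}\into g^4\cdot\into|\nabla g|^2
\end{equation}
whenever $g\in H^1(\Omega)$ vanishes outside a compact subset of $U$. At interior points this follows from \eqref{DPD}. At a boundary point, choose Cartesian coordinates aligned with the tangent, and take $U$ so small that $\Omega\cap U=\{x\in U:x_2>\gamma(x_1)\}$ with $(1+|\gamma'|)^2\le\sqrt\lambda$. Put
\[
\tilde g(y):=g\big(y_1,\gamma(y_1)+|y_2|\big),
\]
where the right side is read as zero if its argument is not in $U$. The change of variables preserves area on each half-plane. Hence $\tilde g\in H^1(\R^2)$, and
\[
\int_{\R^2}\tilde g^p=2\into g^p\quad(p=4,6),\qquad \int_{\R^2}|\nabla\tilde g|^2\le2\sqrt\lambda\into|\nabla g|^2.
\]
Applying \eqref{DPD} to $\tilde g$ gives \eqref{loc}.

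Cover $\overline\Omega$ by finitely many such sets $U_j$. Take $0\le\zeta_j\in C_c^\infty(U_j)$ with no common zero in $\overline\Omega$, and set $\chi_j:=\zeta_j(\sum_i\zeta_i^6)^{-1/6}$ on $\overline\Omega$. Then $\sum_j\chi_j^6=1$, and Young's inequality gives $|\nabla(\chi_jf)|^2\le\sqrt\lambda\,\chi_j^2|\nabla f|^2+Cf^2$. Summing \eqref{loc} over $g=\chi_jf$, we obtain
\[
\into f^6\le\frac{2\lambda}{\pi}\into\into\Big(\sum_j\chi_j^4(x)\chi_j^2(y)\Big)f^4(x)|\nabla f(y)|^2\,dx\,dy+C\into f^4\cdot\into f^2.
\]
The sum in parentheses is at most $1$, because $a^4b^2\le\frac23a^6+\frac13b^6$.
\end{proof}

\subsection{Standard inequalities and smoothing estimates}

The values of the constants in this subsection play no role. We use the Gagliardo-Nirenberg inequalities
\begin{equation}\label{std}
\|f\|_4^2\le C\|f\|_{H^1}\|f\|_2,\qquad \|f\|_8^2\le C\|f\|_{H^1}\|f\|_4,\qquad \|f\|_{H^1}^3\le C\|f\|_{H^2}^2\|f\|_1.
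\end{equation}
We also use the qualitative form of Trudinger's embedding \cite{Tru}:
\begin{equation}\label{trud}
\sup\{\|e^v\|_p:\|v\|_{H^1}\le R\}<\infty\qquad\text{for all }R>0,\ 1\le p<\infty.
\end{equation}
By \cite[Lemma 1.3]{W10}, there is $\lambda_1>0$ such that the Neumann heat semigroup satisfies
\begin{equation}\label{heat}
\|\nabla e^{t\Delta}f\|_p\le C\big(1+t^{-\frac12-\frac1r+\frac1p}\big)e^{-\lambda_1t}\|f\|_r,\qquad \|\nabla e^{t\Delta}f\|_q\le C\|\nabla f\|_q
\end{equation}
for $t>0$, $1\le r\le p\le\infty$ and $2\le q<\infty$. Finally, there is $\lambda_2>0$ such that, for $t>0$ and $\frac12<\beta<\alpha<1$, the Stokes operator satisfies \cite{Henry,Sohr}
\begin{equation}\label{stokes}
\begin{gathered}
\|v\|_{H^2}\le C\|\A v\|_2,\qquad \|\A^\alpha e^{-t\A}v\|_2\le Ct^{-\alpha}e^{-\lambda_2t}\|v\|_2,\\
\|v\|_\infty\le C\|\A^\beta v\|_2\le C\|\A^\alpha v\|_2^{\beta/\alpha}\|v\|_2^{1-\beta/\alpha}.
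\end{gathered}
\end{equation}

\section{Global boundedness below the critical mass}\label{sec3}

From now on \eqref{data} holds and $m<4\pi$. Except in Section \ref{secstatic}, $(n,c,u)$ is the solution from Lemma \ref{local}, and $\E,\D$ are evaluated along it.

\subsection{Free energy and kinetic energy}

\begin{lem}\label{energies}
On $(0,\Tmax)$ we have
\begin{gather}
\frac{d}{dt}\E+\D=-\sum_{i,j}\into\partial_ju_i\,\partial_ic\,\partial_jc,\label{dE}\\
\frac{d}{dt}\|u\|_2^2+\|\nabla u\|_2^2\le C\|n\|_2^{1/2}.\label{du}
\end{gather}
\end{lem}

\begin{proof}
Let $h:=\Delta c-c+n$, so that $c_t=h-u\cdot\nabla c$. Since $\into n_t=0$, the first two equations give
\begin{align*}
\frac{d}{dt}\E&=\into n_t(\ln n-c)-\into c_th\\
&=-\D-\into n\,u\cdot\nabla c+\into(u\cdot\nabla c)h=-\D+\into(u\cdot\nabla c)\Delta c.
\end{align*}
Here we used that $u$ is solenoidal and vanishes on $\partial\Omega$. For the same reason $\into u\cdot\nabla|\nabla c|^2=0$, and an integration by parts yields \eqref{dE}.

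Testing the fluid equation with $u$ and using $H_0^1\hookrightarrow L^8$, we find
\[
\frac{d}{dt}\|u\|_2^2+2\|\nabla u\|_2^2\le C\|n\|_{8/7}\|u\|_8\le\|\nabla u\|_2^2+C\|n\|_{8/7}^2.
\]
Since $\|n\|_{8/7}\le m^{3/4}\|n\|_2^{1/4}$, this proves \eqref{du}.
\end{proof}

\subsection{Control by the dissipation and coercivity of the free energy}\label{secstatic}

The two lemmas of this subsection concern functions of $x$ alone. It matters that the first one is not restricted to solutions of \eqref{KSNS}.

\begin{lem}\label{static}
Let $0<\mu<4\pi$. There is $C=C(\mu,\Omega)$ such that
\[
\|n\|_2^2+\|c\|_{H^2}^2\le C\big(1+\D(n,c)\big)
\]
for every $n\in C^1(\overline\Omega)$ with $n>0$ in $\overline\Omega$ and $\into n\le\mu$, and every $c\in H^2(\Omega)$ with $c\ge0$ and $\partial_\nu c=0$.
\end{lem}

\begin{proof}
Fix $\lambda>1$ with $\lambda^2\mu<4\pi$. Put $k:=1+\D(n,c)$, $h:=\Delta c-c+n$, and
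\[
f:=(n^{1/4}-k^{1/4})_+,\qquad \psi:=(n^{1/2}-k^{1/2})_+,\qquad X:=\into|\nabla f|^2.
\]
On $\{n>k\}$ we have $\nabla\psi=2n^{1/4}\nabla f$ and $\nabla\ln n=4n^{-1/4}\nabla f$. Elsewhere $\nabla\psi=\nabla f=0$ almost everywhere. Therefore
\[
8X=\into\nabla\psi\cdot\nabla\ln n=\into\nabla\psi\cdot\nabla(\ln n-c)+\into\psi\,(n-c-h).
\]
Now $|\nabla\psi|\le2k^{-1/4}\sqrt n\,|\nabla f|$, $0\le\psi\le\sqrt n$ and $c\ge0$. Both integrals in \eqref{D} are at most $k$, so the Cauchy-Schwarz inequality gives
\begin{equation}\label{test}
8X\le2k^{1/4}\sqrt X+\sqrt{\mu k}+\into n^{3/2}.
\end{equation}

For $p\in\{6,8\}$, define $L>1$ by $(1-L^{-1})^{-p}=\lambda$. Considering $n^{1/4}\ge Lk^{1/4}$ and $n^{1/4}<Lk^{1/4}$ separately, we get the pointwise bounds
\begin{equation}\label{point}
n^{3/2}\le\lambda f^6+C\sqrt k\,n,\qquad n^2\le\lambda f^8+Ckn.
\end{equation}
Moreover $\into f^4\le\into n\le\mu$, so $\|f\|_2\le C$. Lemma \ref{GN}, the first bound in \eqref{point} and $k\ge1$ give
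\[
\into n^{3/2}\le\frac{2\lambda^2\mu}{\pi}X+C\sqrt k.
\]
Since $2\lambda^2\mu/\pi<8$, inserting this into \eqref{test} and using Young's inequality yields $X\le C\sqrt k$. The second bound in \eqref{point} and \eqref{std} now give
\[
\into n^2\le C\|f\|_{H^1}^4\|f\|_4^4+Ck\le C(1+X)^2+Ck\le Ck.
\]
Finally, $-\Delta c+c=n-h$ with $\partial_\nu c=0$, so $\|c\|_{H^2}^2\le C\|n-h\|_2^2\le Ck$.
\end{proof}

\begin{lem}\label{coercive}
There are $\delta>0$ and $M>0$, depending only on $m$ and $\Omega$, such that
\[
M+\E(n,c)\ge1+\delta\|c\|_{H^1}^2
\]
for all $c\in H^1(\Omega)$ and all positive $n\in C^0(\overline\Omega)$ with $\into n=m$.
\end{lem}

\begin{proof}
Fix $\mu\in(m,4\pi)$. We claim that
\[
J(v):=\frac12\|v\|_{H^1}^2-\mu\ln\into e^v
\]
is bounded below on $H^1(\Omega)$. By \eqref{trud} and Rellich's theorem, $v\mapsto\into e^v$ is of class $C^1$ and weakly sequentially continuous. So for each $R>0$ the functional $J$ has a minimizer $v$ on the ball $\{\|v\|_{H^1}\le R\}$. Identifying $H^1$ with its dual, we have $J'(v)=-\sigma v$ for a Lagrange multiplier $\sigma$, with $\sigma=0$ if $v$ is an interior point. Otherwise $\sigma\ge0$, because $J(sv)\ge J(v)$ for $0<s<1$. Thus $v$ is a weak solution of
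\[
-\Delta v+v=\rho:=\frac{\mu}{1+\sigma}\cdot\frac{e^v}{\into e^v},\qquad\partial_\nu v=0.
\]
By \eqref{trud} and elliptic regularity, $v\in W^{2,p}(\Omega)$ for all $p<\infty$. Hence $\rho\in C^1(\overline\Omega)$ is positive, and $v\ge0$ by the maximum principle. Also $\into\rho\le\mu$ and $\D(\rho,v)=0$, since $\ln\rho-v$ is constant. Lemma \ref{static} gives $\|v\|_\infty\le C\|v\|_{H^2}\le C$, with $C$ independent of $R$. So $J\ge J(v)\ge-C$ on the ball, and the claim follows as $R\to\infty$.

Jensen's inequality for the probability measure $m^{-1}n\,dx$ gives $\into n(c-\ln n)\le m\ln(m^{-1}\into e^c)$. Therefore
\[
\E(n,c)\ge\frac12\|c\|_{H^1}^2-m\ln\into e^c+m\ln m
=\frac12\Big(1-\frac m\mu\Big)\|c\|_{H^1}^2+\frac m\mu J(c)+m\ln m.
\]
This proves the lemma with $\delta=\frac12(1-\frac m\mu)$.
\end{proof}

\begin{remark}
The lower bound for $J$ is the Trudinger-Moser inequality with constant arbitrarily close to the optimal $\frac1{8\pi}$. The value $4\pi$ thus enters the proof through a single comparison, $2\lambda^2\mu/\pi<8$ in Lemma \ref{static}.
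\end{remark}

\subsection{A quasi-energy that controls the density in $L^2$}

\begin{lem}\label{L2}
We have
\[
\sup_{0<t<\Tmax}\big(\|n(t)\|_2+\|c(t)\|_{H^1}+\|u(t)\|_2\big)<\infty.
\]
\end{lem}

\begin{proof}
Write $k(t):=1+\D(t)$. Lemma \ref{static} gives
\begin{equation}\label{k}
\|n\|_2+\|c\|_{H^2}\le C\sqrt k.
\end{equation}
By \eqref{std} and \eqref{k}, the right side of \eqref{dE} is at most $\|\nabla u\|_2\|\nabla c\|_4^2\le C\|\nabla u\|_2\|c\|_{H^1}\sqrt k$. Hence
\begin{equation}\label{dE2}
\frac{d}{dt}\E\le1-\frac34k+C\|\nabla u\|_2^2\|c\|_{H^1}^2.
\end{equation}
Testing the first equation with $n$ and using \eqref{std} and \eqref{k} again, we find $C_1>0$ such that
\[
\frac{d}{dt}\|n\|_2^2+2\|\nabla n\|_2^2=-\into n^2\Delta c\le C\sqrt k\,\|n\|_{H^1}\|n\|_2\le2\|\nabla n\|_2^2+C_1k\|n\|_2^2.
\]
Thus $\frac{d}{dt}\ln(1+\|n\|_2^2)\le C_1k$. With $M$ and $\delta$ from Lemma \ref{coercive}, define
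\[
\G:=M+\E+\frac1{4C_1}\ln\big(1+\|n\|_2^2\big).
\]
Then
\begin{equation}\label{Glow}
\G\ge1+\delta\|c\|_{H^1}^2+\frac1{4C_1}\ln\big(1+\|n\|_2^2\big),
\end{equation}
and \eqref{dE2} provides $\ell>0$ with
\begin{equation}\label{dG}
\G'\le1-\frac k2+\ell\,\|\nabla u\|_2^2\,\G.
\end{equation}

We also need an upper bound for $\G$. We have $\into n\ln n\le\into n^{3/2}\le\sqrt m\,\|n\|_2$ and $nc\ge0$. By \eqref{std} and \eqref{mass}, $\|c\|_{H^1}^2\le C\|c\|_{H^2}^{4/3}$. So \eqref{k} implies
\begin{equation}\label{Gup}
\G\le Ck^{2/3}.
\end{equation}

Now let $y:=\ln\G+(\ell+1)\|u\|_2^2$. Divide \eqref{dG} by $\G\ge1$ and add $\ell+1$ times \eqref{du}. By \eqref{Gup} and \eqref{k}, there is $\eta>0$ such that
\[
y'+\|\nabla u\|_2^2+2\eta k^{1/3}\le1+Ck^{1/4}\le\eta k^{1/3}+C.
\]
On the other hand, \eqref{Gup} and Poincar\'e's inequality give $y\le C(k^{1/3}+\|\nabla u\|_2^2)$. Hence $y'+ay\le C$ on $(0,\Tmax)$ for some $a>0$. Since $y$ is continuous on $[0,\Tmax)$ by \eqref{class}, it is bounded above. The lemma follows from \eqref{Glow}.
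\end{proof}

\subsection{Higher regularity and completion of the proof}

The remaining steps are routine, and we include them for completeness.

\begin{prop}\label{fluid}
For each $\alpha\in(\frac12,1)$, both $\|\A^\alpha u\|_2$ and $\|u\|_\infty$ are bounded on $(0,\Tmax)$.
\end{prop}

\begin{proof}
Write $u_t+\A u=\mathcal Pg$ with $g:=n\nabla\phi-(u\cdot\nabla)u$. Test with $\A u$ and use Lemma \ref{L2}, \eqref{std} and \eqref{stokes}:
\[
\frac{d}{dt}\|\nabla u\|_2^2+\|\A u\|_2^2\le\|g\|_2^2\le C+C\|u\|_4^2\|\nabla u\|_4^2\le C+C\|\nabla u\|_2^2\|\A u\|_2.
\]
Young's inequality gives $\frac{d}{dt}\ln(1+\|\nabla u\|_2^2)\le C_2(1+\|\nabla u\|_2^2)$ for some $C_2>0$. Put
\[
z:=\ln(1+\|\nabla u\|_2^2)+(C_2+1)\|u\|_2^2.
\]
By \eqref{du} and Lemma \ref{L2}, $z'+\|\nabla u\|_2^2\le C$, while $z\le C\|\nabla u\|_2^2$ by Poincar\'e's inequality. Hence $z$ is bounded, and so is $\|\nabla u\|_2$. In particular $\|g\|_2\le C(1+\|u\|_\infty)$.

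Fix $\beta\in(\frac12,\alpha)$. For $T<\Tmax$ let $Y:=\max_{[0,T]}\|\A^\alpha u\|_2$, which is finite. Duhamel's formula and \eqref{stokes} give
\[
Y\le\|\A^\alpha u_0\|_2+C\sup_{(0,T)}\|g\|_2\le C+CY^{\beta/\alpha},
\]
with $C$ independent of $T$. This bounds $Y$, and then $\|u\|_\infty$ by \eqref{stokes}.
\end{proof}

\begin{prop}\label{nc}
For each $q>2$, both $\|c\|_{W^{1,q}}$ and $\|n\|_\infty$ are bounded on $(0,\Tmax)$.
\end{prop}

\begin{proof}
By Lemma \ref{L2} and Proposition \ref{fluid}, $n-u\cdot\nabla c$ is bounded in $L^2$. Duhamel's formula for $c$ and \eqref{heat} give
\[
\|\nabla c(t)\|_q\le C\|\nabla c_0\|_q+C\int_0^\infty\big(1+s^{-1+\frac1q}\big)e^{-s}\,ds<\infty.
\]
Together with \eqref{mass}, this bounds $c$ in $W^{1,q}$ for every $q>2$.

The field $b:=\nabla c+u$ is therefore bounded in $L^{12}$, and it is tangent to $\partial\Omega$. Since $n_t=\Delta n-\nabla\cdot(nb)$, every $\varphi\in C_c^\infty(\Omega)$ satisfies
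\[
\into n(t)\varphi=\into n_0\,e^{t\Delta}\varphi+\int_0^t\into(nb)(s)\cdot\nabla e^{(t-s)\Delta}\varphi\,ds.
\]
By \eqref{heat}, $\|\nabla e^{s\Delta}\varphi\|_{3/2}\le C(1+s^{-5/6})e^{-\lambda_1s}\|\varphi\|_1$, and this factor is integrable over $(0,\infty)$. For $T<\Tmax$ let $N:=\max_{[0,T]}\|n\|_\infty$. Taking the supremum over $\|\varphi\|_1\le1$ and using $\|n\|_4^2\le\|n\|_2\|n\|_\infty$, we get
\[
N\le\|n_0\|_\infty+C\sup_{(0,T)}\|n\|_4\|b\|_{12}\le\|n_0\|_\infty+C\sqrt N,
\]
with $C$ independent of $T$. Hence $N$ is bounded independently of $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{fluid} and \ref{nc} exclude the blow-up alternative in Lemma \ref{local}, so $\Tmax=\infty$. The same propositions give \eqref{bound}. Regularity and uniqueness are part of Lemma \ref{local}.
\end{proof}

\end{document}
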